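# A short proof of the optimal embedding theorem for ultradistributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere, Vernaeve and Vindas embedded the non-quasianalytic ultradistributions of a given class into a sheaf of differential algebras, preserving the product of all ultradifferentiable functions of the same class. We give a short proof of their theorem, with the same algebras and the same embedding. It rests on one elementary inequality, which shows that the mollifier may be truncated at any fixed radius. The embedding is then given by an explicit formula. The argument covers the Beurling and Roumieu cases, for weight sequences and for weight functions.

## 1. The theorem

### Setting

Let $(M_p)_{p\ge0}$ be a positive sequence with $M_0=1$ such that, for some $A,H\ge1$,
$$
M_p^2\le M_{p-1}M_{p+1},\qquad M_{p+q}\le AH^{p+q}M_pM_q,\qquad \sum_{p\ge1}\frac{M_{p-1}}{M_p}<\infty .
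$$
These are Komatsu's conditions (M.1), (M.2) and (M.3)′. For $k,l>0$ and compact $K$, put
$$
w_k(t)=\sup_p\frac{(kt)^p}{M_p},\qquad 
\|u\|_{K,l}=\sup_{x\in K,\ \alpha\in\mathbb N^d}\frac{l^{|\alpha|}|\partial^\alpha u(x)|}{M_{|\alpha|}} .
$$
Thus $w_k(t)=e^{M(kt)}$, where $M$ is the associated function.

We treat the Beurling case $*=(M_p)$ and the Roumieu case $*=\{M_p\}$ together. **Words in square brackets refer to the Roumieu case.**

Let $\Omega\subseteq\mathbb R^d$ be open. The space $\mathcal E^*(\Omega)$ consists of the smooth $u$ such that, for each compact $K\subset\Omega$, we have $\|u\|_{K,l}<\infty$ for every [some] $l$. Its compactly supported elements form $\mathcal D^*(\Omega)$. The usual duals are $\mathcal D^{*\prime}(\Omega)$, the ultradistributions, and $\mathcal E^{*\prime}(\Omega)$, those of compact support. A $*$-ultradifferential operator is a series $P(D)=\sum a_\alpha D^\alpha$, where $D=-i\partial$ and $|a_\alpha|\le C_LL^{|\alpha|}/M_{|\alpha|}$ for some [every] $L>0$.

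We use the basic operations on these spaces and the classical fact that every open cover has a subordinate locally finite partition of unity in $\mathcal D^*$; see [10].

Following [6], a net $(u_\varepsilon)_{0<\varepsilon\le1}$ in $\mathcal E^*(\Omega)$ is *moderate* or *negligible* if the corresponding estimate holds on each compact $K\subset\Omega$ as $\varepsilon\to0$:
$$
\begin{array}{lll}
\text{moderate:}&\forall l\ \exists k\quad[\forall k\ \exists l]&\|u_\varepsilon\|_{K,l}=O\big(w_k(1/\varepsilon)\big),\\[2pt]
\text{negligible:}&\forall l\ \forall k\quad[\exists k\ \exists l]&\|u_\varepsilon\|_{K,l}=O\big(1/w_k(1/\varepsilon)\big).
\end{array}
$$
The algebra $\mathcal G^*(\Omega)$ is the quotient of the moderate nets by the negligible ones. Products, restrictions and the operators $P(D)$ act on representatives. The routine check that $\mathcal G^*$ is a sheaf of differential algebras is in §4.1. We write $u_\varepsilon\sim v_\varepsilon$ when the difference is negligible.

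Let $\widehat u(\xi)=\int u(x)e^{ix\cdot\xi}dx$. Fix any $\theta\in\mathcal D^*(\mathbb R^d)$ with $\theta(\xi)=1$ for $|\xi|\le1$ and $\theta(\xi)=0$ for $|\xi|\ge2$. Define $\phi$ and $\phi_\varepsilon$ by
$$
\widehat\phi=\theta,\qquad \phi_\varepsilon(x)=\varepsilon^{-d}\phi(x/\varepsilon).
$$

**Theorem.** *There is a unique family of linear maps $\iota_\Omega:\mathcal D^{*\prime}(\Omega)\to\mathcal G^*(\Omega)$ that commutes with restrictions and satisfies*

(i) *$\iota(f)=[((f*\phi_\varepsilon)|_\Omega)_\varepsilon]$ for $f\in\mathcal E^{*\prime}(\Omega)$.*

*Each $\iota_\Omega$ is injective, so $\iota$ is a sheaf monomorphism and preserves supports. Moreover:*

(ii) *$\iota(P(D)f)=P(D)\iota(f)$ for every $*$-ultradifferential operator $P(D)$ and every $f\in\mathcal D^{*\prime}(\Omega)$;*

(iii) *$\iota(f)=[(f)_\varepsilon]$ for $f\in\mathcal E^*(\Omega)$. Hence $\iota(fg)=\iota(f)\iota(g)$ for $f,g\in\mathcal E^*(\Omega)$.*

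### Previous work

The model for this result is Colombeau's embedding of distributions [3]. Earlier embeddings of ultradistributions, such as [2, 9], preserved products only in a strictly smaller class of functions. The optimal result is due to Debrouwere, Vernaeve and Vindas [6, Theorem 5.6].

They take $\theta$ even and in $\mathcal D^{(N_p)}$, for an auxiliary log-convex non-quasianalytic sequence whose associated function satisfies $2M(t)\le N(lt)+C_l$ for all $l>0$. This forces $N_p\le CM_p$, so $\theta\in\mathcal D^*$. The statement above therefore contains theirs, for every mollifier they allow.

Besides the basic Fourier estimates, the proof in [6] has four ingredients:

1. A criterion for negligibility in terms of sup norms (Proposition 4.2). It rests on a multivariate Landau–Kolmogorov inequality.
2. The construction of $N_p$ from two results of Roumieu (Lemma 5.1). For weight functions, majorant theorems of Beurling and of Cioranescu–Zsidó are also needed.
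3. Decay estimates for all derivatives of $\phi$, used to prove preservation of supports (Lemma 5.4 and Proposition 5.5).
4. The fact that $\mathcal G^*$ is a fine sheaf, together with an extension theorem for morphisms of soft sheaves.

Later work treats periodic ultradistributions [4], coordinate-invariant algebras through a general theory of sheaves of regularization operators [5], and quasianalytic classes [7]. The last of these again uses versions of ingredients 1 and 4. The recent paper [12] takes the construction of [6] as given. I know of no earlier simplification of its proof.

### What is new

The proof below uses none of the four ingredients. We regard $1/\varepsilon$ as an additional frequency variable. Negligibility then follows from decay of the Fourier transform in $(\xi,1/\varepsilon)$ jointly. The one new estimate, (5), bounds the error made by truncating $\phi_\varepsilon$ by a tail of $\int|\phi|$. It involves no derivatives and no weights. It yields both the locality of the embedding and the explicit formula (6).

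The same proof gives the weight-function theorem of [6] (§4.2). Our condition $\theta\in\mathcal D^*$ is also necessary (§4.3).

Several ideas are borrowed. Parts (a) and (b) of Lemma 2 adapt the Fourier estimates of [6, Proposition 5.2]. Truncated mollifiers, with a radius depending on $\varepsilon$, are familiar in Colombeau theory; see [8]. Formula (6) is modelled on the Meyers–Serrin regularization [11].

## 2. Slow and fast functions

This section records standard facts in a form that handles the quantifiers once. Constants $C$ never depend on $\xi$ or $\varepsilon$.

The weights $w_k(t)\ge1$ are nondecreasing in $k$ and $t$, and tend to infinity with $t$. By their definition and (M.2),
$$
w_k(2t)\le w_{2k}(t),\qquad w_k(t)^2\le A\,w_{Hk}(t).\tag{1}
$$
Let $z$ range over a subset of a normed space. Call a function $a(z)$

- *slow* if $|a(z)|\le C_k\,w_k(|z|)$ for some [every] $k$;
- *fast* if $|a(z)|\le C_k/w_k(|z|)$ for every [some] $k$.

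The function $1+|z|$ is slow. We shall use three rules.

**(R1)** *A product of slow functions is slow, and a slow function times a fast one is fast.* Indeed, use $w_k^2\le Aw_{Hk}$ and $w_k/w_{Hk}\le A/w_k$ with $k$ large [small]. In particular, multiplication by $(1+|z|)^{d+1}$ preserves both classes.

**(R2)** *If $a$ is fast and $c>0$, then $a(cz)$ is fast.* This follows by iterating the first inequality in (1).

**(R3)** *If $a$ is continuous and fast on $\mathbb R^d$, then $\int|a(y)|w_k(|y|)\,dy<\infty$ for every [some] $k$. Hence $t\mapsto\int_{|y|\ge t}|a(y)|\,dy$ is fast.* This follows from (R1) and the monotonicity of $w_k$.

The link with the Fourier transform is the immediate inequality
$$
\|x\mapsto e^{ix\cdot\xi}\|_{K,l}\le w_l(|\xi|).\tag{2}
$$

**(F1)** *If $g\in\mathcal E^{*\prime}(\mathbb R^d)$, then $\widehat g$ is slow. If $\psi\in\mathcal D^*(\mathbb R^d)$, then $\widehat\psi$ is fast.*

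The first claim follows from (2) and the continuity of $g$. For the second, integration by parts gives $(|\xi|/\sqrt d)^p|\widehat\psi(\xi)|\le C_l\,l^{-p}M_p$ for all $p$ and every [some] $l$.

**(F2)** *Let $u$ be the inverse Fourier transform of a continuous fast function $\widehat u$. Then $u\in\mathcal E^*(\mathbb R^d)$ and*
$$
\|u\|_{K,l}\le C\int|\widehat u(\xi)|\,w_l(|\xi|)\,d\xi .\tag{3}
$$
*For $g\in\mathcal E^{*\prime}(\mathbb R^d)$, the function $(g*u)(x)=\langle g,u(x-\cdot)\rangle$ is the inverse Fourier transform of the fast function $\widehat g\,\widehat u$.*

Indeed, (2) gives (3). Together with (R3), it also shows that the inversion integral converges in $\mathcal E^*$, so $g$ may be applied under the integral sign.

## 3. Proof of the theorem

Put
$$
z=(\xi,1/\varepsilon),\qquad |z|=\max(|\xi|,1/\varepsilon).
$$
A slow function of $\xi$ is also a slow function of $z$.

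**Lemma 1.** *Let each $u_\varepsilon$ be as in (F2). If $\widehat u_\varepsilon(\xi)$ is a fast function of $z$, then $u_\varepsilon\sim0$ on $\mathbb R^d$.*

*Proof.* By (3), (1) and (R1), for every [some] $k$,
$$
w_k(1/\varepsilon)\|u_\varepsilon\|_{K,k}
\le C\int|\widehat u_\varepsilon(\xi)|\,w_k(|z|)^2\,d\xi
\le C\int\frac{d\xi}{(1+|\xi|)^{d+1}} .
$$
This suffices, because the weights and the seminorms increase with their indices. ∎

For an integer $j\ge1$, define the truncated mollifier
$$
\phi_{\varepsilon,j}(x)=\theta(jx)\,\phi_\varepsilon(x).
$$
It belongs to $\mathcal D^*(\mathbb R^d)$ and is supported in $|x|\le2/j$ for every $\varepsilon$.

**Lemma 2.** *Let $g\in\mathcal E^{*\prime}(\mathbb R^d)$. Then, on $\mathbb R^d$:*

(a) *$(g*\phi_\varepsilon)_\varepsilon$ is moderate;*

(b) *$g*\phi_\varepsilon\sim g$ if $g\in\mathcal D^*(\mathbb R^d)$;*

(c) *$g*\phi_\varepsilon\sim g*\phi_{\varepsilon,j}$ for each fixed $j$.*

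*Proof.* (a) By (F1) and (R1), $|\widehat g(\xi)|\le C(1+|\xi|)^{-d-1}w_l(|\xi|)$ for all large [all] $l$. Since $\widehat{\phi_\varepsilon}(\xi)=\theta(\varepsilon\xi)$ vanishes for $|\xi|\ge2/\varepsilon$, (3) and (1) give, for these $l$,
$$
\|g*\phi_\varepsilon\|_{K,l}\le C\,w_l(2/\varepsilon)^2\le C\,w_{2Hl}(1/\varepsilon).
$$
This is moderateness in both cases.

(b) The Fourier transform of the difference is $\widehat g(\xi)(\theta(\varepsilon\xi)-1)$. It vanishes unless $|\xi|=|z|$, so by (F1) it is fast in $z$. Apply Lemma 1.

(c) The function $\phi(y)=(2\pi)^{-d}\widehat\theta(-y)$ is fast by (F1). By (R3), so is its tail
$$
T(t)=\int_{|y|\ge t}|\phi(y)|\,dy .
$$
Let $v_\varepsilon=\phi_\varepsilon-\phi_{\varepsilon,j}$. Inserting $\theta(jx)=\int\phi(y)e^{ijx\cdot y}dy$ gives
$$
\widehat v_\varepsilon(\xi)=\theta(\varepsilon\xi)-\int\theta\big(\varepsilon(\xi+jy)\big)\,\phi(y)\,dy .\tag{4}
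$$
We claim that, with $C=1+\sup|\theta|$,
$$
|\widehat v_\varepsilon(\xi)|\le C\,T\!\left(\frac{|z|}{4j}\right).\tag{5}
$$

*Case $|\xi|\le4/\varepsilon$.* Since $v_\varepsilon$ vanishes for $|x|\le1/j$, we have $|\widehat v_\varepsilon(\xi)|\le\|v_\varepsilon\|_{L^1}\le C\,T(1/(j\varepsilon))$. As $1/\varepsilon\ge|z|/4$, this gives (5).

*Case $|\xi|>4/\varepsilon$.* The first term of (4) is zero. The integrand vanishes unless $j|y|\ge|\xi|-2/\varepsilon\ge|z|/2$. This again gives (5).

By (5) and (R2), $\widehat v_\varepsilon(\xi)$ is fast in $z$. Since $\widehat g$ is slow, $\widehat g\,\widehat v_\varepsilon$ is fast in $z$ too. Lemma 1 gives $g*v_\varepsilon\sim0$. ∎

### The embedding

Choose a locally finite partition of unity $(\psi_j)_{j\ge1}$ on $\Omega$ with $\psi_j\in\mathcal D^*(\Omega)$. For $f\in\mathcal D^{*\prime}(\Omega)$, define on $\Omega$
$$
R_\varepsilon f=\sum_{j\ge1}(\psi_jf)*\phi_{\varepsilon,j},\qquad \iota_\Omega(f)=[(R_\varepsilon f)_\varepsilon].\tag{6}
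$$

Let $U$ be open and relatively compact in $\Omega$. A compact neighbourhood of $\overline U$ in $\Omega$ meets only finitely many of the sets $\operatorname{supp}\psi_j$, and $2/j\to0$. So we can choose $n$, independent of $\varepsilon$, such that the terms with $j>n$ vanish on $U$ and $f_n=\sum_{j\le n}\psi_jf$ equals $f$ on $U$. In particular, $R_\varepsilon f\in\mathcal E^*(\Omega)$.

We claim that
$$
R_\varepsilon f\sim g*\phi_\varepsilon\ \text{ on }U\qquad\text{whenever } g\in\mathcal E^{*\prime}(\mathbb R^d)\text{ and }g=f\text{ on }U.\tag{7}
$$
For $g=f_n$, this is Lemma 2(c) applied to the first $n$ terms of (6). For general $g$, Lemma 2(c) gives
$$
(g-f_n)*\phi_\varepsilon\sim(g-f_n)*\phi_{\varepsilon,j}\qquad\text{for every }j.
$$
The right side vanishes near any given compact subset of $U$ once $j$ is large. This proves (7).

Moderateness and negligibility are conditions on compact sets, so they can be checked on each such $U$. All assertions now follow from (7).

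*Well-definedness and (i).* The net $(R_\varepsilon f)_\varepsilon$ is moderate by (7) and Lemma 2(a), and it is linear in $f$. If $f$ has compact support, taking $g=f$ gives (i).

*Restrictions.* Let $U$ be relatively compact in an open set $\Omega'\subseteq\Omega$. The same $g$ serves in (7) for $f$ and for $f|_{\Omega'}$. Hence $\iota_\Omega(f)|_{\Omega'}=\iota_{\Omega'}(f|_{\Omega'})$.

*Property (ii).* We have $P(D)f_n=P(D)f$ on $U$. Hence, on $U$,
$$
R_\varepsilon P(D)f\sim(P(D)f_n)*\phi_\varepsilon=P(D)(f_n*\phi_\varepsilon)\sim P(D)R_\varepsilon f .
$$

*Property (iii).* If $f\in\mathcal E^*(\Omega)$, then $f_n\in\mathcal D^*(\Omega)$. By Lemma 2(b), $R_\varepsilon f\sim f_n*\phi_\varepsilon\sim f_n=f$ on $U$.

*Injectivity.* If $\iota(f)=0$, then $f_n*\phi_\varepsilon\to0$ locally uniformly on $U$. For $\psi\in\mathcal D^*(U)$, (F1), (F2) and dominated convergence give
$$
0=\lim_{\varepsilon\to0}\int(f_n*\phi_\varepsilon)\,\psi\,dx
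=\lim_{\varepsilon\to0}\frac1{(2\pi)^d}\int\widehat{f_n}(\xi)\,\theta(\varepsilon\xi)\,\widehat\psi(-\xi)\,d\xi
=\langle f_n,\psi\rangle=\langle f,\psi\rangle .
$$
So $f=0$.

*Uniqueness.* If $\iota'$ commutes with restrictions and satisfies (i), then $\iota'(f)|_U=\iota'(f_n)|_U=\iota(f_n)|_U=\iota(f)|_U$ for every $U$.

This completes the proof. ∎

## 4. Complements

### 4.1. The structure of $\mathcal G^*$

For completeness, we verify the properties of the target that are implicit in the statement. Condition (M.1) gives $M_pM_q\le M_{p+q}$. With Leibniz's rule and (M.2), we obtain
$$
\|uv\|_{K,l/2}\le\|u\|_{K,l}\|v\|_{K,l},\qquad
\|P(D)u\|_{K,l/H}\le A\|u\|_{K,l}\sum_\alpha|a_\alpha|M_{|\alpha|}(H/l)^{|\alpha|}.
$$
The last sum is finite for all large [all] $l$. Together with (1), these bounds show that the moderate nets form an algebra, that the negligible nets form an ideal in it, and that $P(D)$ preserves both.

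The sheaf axioms were not used in §3. To check them, let $\Omega=\bigcup_iU_i$, and take a locally finite partition of unity with $\psi_j\in\mathcal D^*(U_{i(j)})$. If a net $u$ is negligible on every $U_i$, then $u=\sum_j\psi_ju$ is negligible on $\Omega$.

Suppose next that moderate nets $u^i$ on $U_i$ are equivalent on overlaps. Then $u=\sum_j\psi_ju^{i(j)}$ is moderate on $\Omega$, and $u-u^i=\sum_j\psi_j(u^{i(j)}-u^i)$ is negligible on $U_i$. Thus $\mathcal G^*$ is a sheaf.

### 4.2. Weight functions

Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and subadditive, with $\omega(0)=0$. Assume that
$$
\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty,\qquad \omega(t)\ge a+b\log(1+t)\quad\text{for some }a\in\mathbb R,\ b>0.
$$
In the Roumieu case, assume also that $\omega(t)/\log(1+t)\to\infty$. Put
$$
w_k=e^{k\omega},\qquad \|\varphi\|_l=\int|\widehat\varphi(\xi)|\,w_l(|\xi|)\,d\xi,
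$$
$$
\|u\|_{K,l}=\inf\{\|\varphi\|_l:\ \varphi\in C_c^\infty(\Omega),\ \varphi=u\text{ on }K\}.
$$
The test functions of class $(\omega)$ [$\{\omega\}$] are the compactly supported $\varphi$ with $\|\varphi\|_l<\infty$ for every [some] $l$. The ultradifferentiable functions are their multipliers. Cutoff functions and partitions of unity of class $(\omega)$ exist [1]. The algebras of [6, §8] are defined exactly as in §1, with these weights and seminorms.

**Corollary** (cf. [6, Theorem 8.4]). *The Theorem holds for $*=(\omega)$ and $*=\{\omega\}$, with the operators $\partial^\alpha$ in (ii).*

*Proof.* It suffices to check the facts of §2 and the product and derivative bounds of §4.1. The inequalities (1) hold with $A=1$ and $H=2$, and $1+t$ is slow by hypothesis.

Subadditivity gives $\|\varphi\psi\|_l\le\|\varphi\|_l\|\psi\|_l$. This is the product bound. It also shows that $\|\cdot\|_{K,l}$ depends on $\Omega$ only up to constants. Since $\xi^\alpha$ is slow, $\|\partial^\alpha u\|_{K,l}\le C\|u\|_{K',l+k}$ for some [every] $k$, where $K'$ is any compact neighbourhood of $K$ in $\Omega$.

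For a cutoff $\kappa$ of class $(\omega)$, subadditivity gives
$$
\|\kappa(x)e^{ix\cdot\xi}\|_l\le\|\kappa\|_l\,w_l(|\xi|).
$$
This replaces (2), and yields (F2) and the first half of (F1) as before.

Finally, let $\psi$ be a test function with $\|\psi\|_{2l}<\infty$. Since $\widehat\psi$ is bounded, $\widehat\psi\,w_l\in L^2$, and likewise $\widehat\kappa\,w_l\in L^2$. Choose $\kappa$ with $\psi=\kappa\psi$. The Cauchy–Schwarz inequality gives
$$
|\widehat\psi(\xi)|\,w_l(|\xi|)\le\|\widehat\kappa\,w_l\|_{L^2}\|\widehat\psi\,w_l\|_{L^2},
$$
so $\widehat\psi$ is fast. Section 3 now applies word for word. ∎

### 4.3. The condition on the mollifier is necessary

Suppose that $\theta$ is only assumed continuous and compactly supported, and that some linear sheaf morphism satisfies (i). Then $\iota(\delta)=[(\phi_\varepsilon)_\varepsilon]$ vanishes outside the origin.

Apply the negligibility estimate on the unit sphere with $\varepsilon=1/|x|$. It gives $|\phi(x)|\le C_k/w_k(|x|)$ for large $|x|$ and every [some] $k$. So $\phi$ is fast, and $\theta\in\mathcal D^*$ by (F2).

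### 4.4. Optimality

The embedding is called optimal because of the following result [6, Theorem 3.1]. Its proof in [6] uses a structure theorem for ultradistributions. We follow the same Schwartz-type argument, but replace that theorem by an explicit parametrix of the classical kind (cf. [10]).

Write $M_p\prec N_p$ if $M_p\le C_hh^pN_p$ for every $h>0$.

**Proposition.** *Let $\Omega\neq\emptyset$. Suppose either that $M_p\prec N_p$ and $\dagger$ is $(N_p)$ or $\{N_p\}$, or that $*=(M_p)$ and $\dagger=\{M_p\}$. There is no associative algebra $(\mathcal A,\circ)$ such that:*

- *$\mathcal A$ contains $\mathcal D^{*\prime}(\Omega)$ as a linear subspace, and the function $1$ is its unit;*
- *the $*$-ultradifferential operators extend to $\mathcal A$ and obey Leibniz's rule for products with polynomials;*
- *$\circ$ is the pointwise product on $\mathcal E^\dagger(\Omega)$.*

*Proof.* We may assume $0\in\Omega$. In the second case, put $N_p=M_p$. Define
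$$
P(\tau)=\sum_{p\ge0}\frac{\tau^{2p}}{M_pN_p},\qquad\tau\in\mathbb R.
$$
By (M.2), the coefficient of $\tau^{2p}$ is at most $AH^{2p}(M_p/N_p)/M_{2p}$. So $P(D_1)$ is a $*$-ultradifferential operator. Also, $|\tau|^p\le\sqrt{M_pN_pP(\tau)}$, and $P^{-1/2}$ is integrable.

Let $S$ be $\delta(x_1)$ or $\operatorname{p.v.}(1/x_1)$. Its one-dimensional Fourier transform is bounded. The function $u(x_1)$ defined by $\widehat u=\widehat S/P$ therefore satisfies $|u^{(p)}|\le C\sqrt{M_pN_p}$, so $u\in\mathcal E^\dagger(\Omega)$. Dominated convergence on the Fourier side gives $P(D_1)u=S$.

Suppose that $\mathcal A$ exists. Then $x_1\circ u=x_1u$, and Leibniz's rule, in $\mathcal A$ and in $\mathcal D^{*\prime}(\Omega)$, gives
$$
x_1\circ S=P(D_1)(x_1u)+iP'(D_1)u=x_1S .
$$
Let $V=\operatorname{p.v.}(1/x_1)$. We have shown that $x_1\circ V=1$ and $x_1\circ\delta(x_1)=0$. Leibniz's rule with the polynomial factor on the right gives $V\circ x_1=1$ in the same way; in the commutative setting of [6] this is automatic. Hence
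$$
\delta(x_1)=(V\circ x_1)\circ\delta(x_1)=V\circ(x_1\circ\delta(x_1))=0,
$$
a contradiction. ∎
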